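\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\Gt}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\conc}{\mathsf{C}}
\newcommand{\per}{\mathrm{per}}
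\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Morse index with glancing]{The Morse index theorem for reflected trajectories without transversality or nonconjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Morse index theorem for mechanical trajectories that may reflect from a hypersurface, graze it, or glide along it. Fixed, periodic and general boundary conditions are treated, with no nonconjugacy assumption. Infinitely many reflections are allowed under a Lyapunov-type condition, and a counterexample shows that the constant in this condition is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Morse's index theorem \cite{Mo} computes the index of the second variation of the energy along a geodesic with fixed endpoints by counting conjugate points. For periodic and other boundary conditions one must add a finite-dimensional correction, Morse's order of concavity.

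Wunsch, Yang and Zou \cite{WYZ} extended this theory to the action
\[
J[\alpha]=\int_0^T \Big(\tfrac12|\dot\alpha|_g^2-V(\alpha)\Big)\,dt
\]
on paths in a Riemannian manifold $(M,g)$ that reflect at a hypersurface $Y$, which may be the boundary of $M$ or lie in its interior. They make two assumptions. First, the reflections are transversal and finite in number. Second, in their periodic theorem the base point is not conjugate to itself, and in their addition formula neither of the two concatenated paths has conjugate endpoints.

Here we work in the same geometric setting without these assumptions. Our paths may be tangent to $Y$ to any order, glide along it, touch it on a Cantor set of times, and reflect infinitely often. As in \cite{WYZ}, a variation may move the times and places of contact with $Y$ but may not release the contact.

\emph{The main results are index theorems for such paths with fixed, general and periodic boundary conditions, with no hypothesis on conjugate points}; see Theorems~\ref{thm:fixed} and \ref{thm:general} and Corollary~\ref{cor:periodic}. In the periodic case the formula is
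\[
\ind(J''|_{\HH_\per})=\sum_{0<\tau<T}m(\tau)+\ind\conc_\per+r_\per .
\]
Here $m(\tau)$ is the multiplicity of a conjugate time, $\conc_\per$ is the concavity form, and $r_\per$ is a rank that vanishes unless the base point is self-conjugate. We also obtain an addition formula (Theorem~\ref{thm:addition}) and an iteration formula (Corollary~\ref{cor:bott}).

One hypothesis remains, which we call \emph{tameness} (Definition~\ref{def:tame}). It holds automatically when there are finitely many transversal reflections, whatever the tangential contact. Otherwise it asks that certain sums over the reflections be finite and eventually bounded by a constant less than $1$. \emph{The constant $1$ is sharp, and the index theorem for arbitrary reflected trajectories is false.} In Theorem~\ref{thm:counter} we construct a trajectory of a smooth potential in a Euclidean half-space whose sums increase to $1$, and which has index one but no conjugate point. For every path, tame or not, the index is at least the number of conjugate points, and it equals the limit of a regularized count (Proposition~\ref{prop:reg}).

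Both extensions are suggested by wave propagation. The generalized rays of Melrose and Sj\"ostrand \cite{MS} graze and glide. They reflect finitely often in bounded time if their contact with the boundary has finite order \cite[\S24.3]{Ho}, so they are then tame; at points of infinite-order contact, reflections can accumulate \cite{Ta}. Self-conjugacy is excluded by hypothesis in the trace formula of \cite{WYZ2}, and it cannot always be avoided by moving the base point (Example~\ref{ex:osc}).

Tangency changes the statement of the index theorem as well as its proof. The reflection terms of the second variation have the normal velocity in the denominator. At a tangency they are replaced by a constraint, and a Jacobi field is no longer determined by its Cauchy data. The times at which some Jacobi field vanishes can then fill an interval (Example~\ref{ex:graze}), so multiplicity has to be redefined.

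Besides \cite{WYZ}, the closest earlier results that we know are the following. Hasegawa \cite{Ha} treated a geodesic reflected once. Alexander \cite{Al} proved an index theorem for geodesics that bend around an obstacle, assuming that all contact intervals have positive length and that the points of arrival are not conjugate to the initial point (see the account in \cite{DV}). Our theorem applies to obstacle geodesics without either assumption. Jacobi fields along glancing billiard trajectories on surfaces appear in \cite{Ka}. For smooth systems, degenerate boundary conditions are well understood \cite{Du,BTZ,HWY}, and for optimal control problems there are index theorems in terms of possibly discontinuous Jacobi curves \cite{AB,ABB}. Our functional analysis follows Hestenes \cite{He}, including the idea of counting null vectors modulo those that remain null. The correction for self-conjugacy has the same form as in \cite{BTZ}, and the iteration argument is Bott's \cite{Bo}. What is new here is the second variation and Jacobi theory for an arbitrary contact set, the resulting index theorems, and the sharp threshold for their validity.

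\subsection*{Structure of the paper}
Section~\ref{sec:path} sets up paths, variations and tangent spaces. Section~\ref{sec:first} identifies the critical points of the action. In Section~\ref{sec:second} we compute the Hessian and introduce Jacobi fields and tameness. The index theorems are proved in Section~\ref{sec:index}, and Section~\ref{sec:counter} contains the counterexample.

\section{Path space of reflected and glancing trajectories}\label{sec:path}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n$, and let $Y\supset\pa M$ be a properly embedded hypersurface. As in \cite{WYZ}, the potential $V$ is $C^1$ on $M$, smooth off $Y$, and smooth up to $Y$ from each side. Near $Y$ we use Fermi coordinates $(x,y)$, in which $Y=\{x=0\}$, $g=dx^2+h(x,y)$, and the Lagrangian is
\[
L=\tfrac12\dot x^2+\ell(x,y,\dot y),\qquad \ell=\tfrac12h(\dot y,\dot y)-V .
\]
We split vectors as $Z=Z_1\pa_x+Z_\top$. The gradient of $V$ is locally Lipschitz, and $V_{xx}$ is the only second derivative that can jump across $Y$.

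\subsection{Paths and variations}

\begin{definition}
A \emph{path} is a Lipschitz map $\alpha:[0,T]\to M$ together with a closed \emph{contact set} $\Ct$ such that $\alpha^{-1}(\pa M)\subset\Ct\subset\alpha^{-1}(Y)$ and $\alpha^{-1}(Y)\setminus\Ct$ has measure zero.
\end{definition}

At times outside $\Ct$ the path is free to pass through an interior part of $Y$. A \emph{chart interval} is a closed interval on which $\alpha$ stays in one coordinate chart; the chart must be a Fermi chart if the interval meets $\Ct$.

\begin{definition}\label{def:variation}
A \emph{variation} of $\alpha$ is a pair $\beta(t,\ep)\in M$, $\phi(t,\ep)\in[0,T]$, of class $C^2$ in $\ep$ with values in Lipschitz functions of $t$, such that
\begin{enumerate}
\item $\beta(t,0)=\alpha(t)$, $\phi(t,0)=t$, $\phi(0,\ep)=0$ and $\phi(T,\ep)=T$;
\item $\beta(t,\ep)\in Y$ for all $t\in\Ct$.
\end{enumerate}
The varied path is $\alpha_\ep=\beta(\cdot,\ep)\circ\phi(\cdot,\ep)^{-1}$. With $X=\pa_\ep\beta|_{\ep=0}$ and $\theta=\pa_\ep\phi|_{\ep=0}$, the \emph{variation field} is $Z=X-\theta\dot\alpha$.
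\end{definition}

The map $\phi$ moves the contact times. Taking it piecewise linear gives the variations of \cite{WYZ}.

\begin{definition}\label{def:phys}
A path is \emph{physical} if
\begin{enumerate}
\item off $\Ct$ it is $C^2$ and satisfies $D_t\dot\alpha+\nabla V=0$;
\item in Fermi charts $y$ is $C^1$ and $\frac{d}{dt}\ell_{\dot y}=\ell_y$, also across $\Ct$;
\item the energy $E=\frac12|\dot\alpha|^2+V(\alpha)$ is constant almost everywhere.
\end{enumerate}
\end{definition}

No sign is imposed on the force exerted by $Y$, so both gliding rays and obstacle geodesics are physical.

Let $\alpha$ be physical. In a Fermi chart $\dot y$ is Lipschitz by (2), hence so is
\[
a(t):=\ell_x(x,y,\dot y),
\]
and $\ddot x=a$ off $\Ct$. By (3), $|\dot x|$ agrees almost everywhere with a continuous function. Let $\Gt$ be the closed set of \emph{glancing times}, those $t\in\Ct$ at which this function vanishes. At such times $\dot x$ exists and is zero.

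Every other time in $\Ct$ is isolated in $\Ct$. Indeed, near it $\Ct$ has measure zero, since $\dot x=0$ almost everywhere on $\Ct$. If it were not isolated, there would be complementary intervals with both ends in $\Ct$ arbitrarily close to it, and each contains a zero of $\dot x$ by Rolle's theorem. At such a time, then, $\dot x(t+)=\pm\dot x(t-)\neq0$.

As in \cite{WYZ}, we leave transversal crossings out of $\Ct$, and we assume that $0$ and $T$ are not transversal contact times. Thus
\[
\Ct=\Gt\sqcup\Rt,\qquad \dot x(t+)=-\dot x(t-)\ne0\quad\text{for }t\in\Rt .
\]
The set $\Rt\subset(0,T)$ of \emph{reflection times} is countable and can accumulate only at $\Gt$. We always choose the endpoints of chart intervals outside $\Rt$.

On a Fermi chart interval $I$, an \emph{unfolding sign} is a function $\sigma:I\to\{\pm1\}$ that is locally constant off $\Ct$ and changes sign at each reflection time. It is unique up to a sign on each component of $I\setminus\Gt$. If $\sigma u\in H^1(I)$, we write $\dot u$ for $\sigma\frac{d}{dt}(\sigma u)$.

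\begin{lemma}\label{lem:structure}
On a Fermi chart interval $I$, the function $\sigma\dot x$ is Lipschitz and $\sum_{\Rt\cap I}|\dot x(t+)|<\infty$. For every Lipschitz function $\psi$,
\begin{equation}\label{eq:parts}
\int_I(\dot\psi\,\dot x+\psi\,\ddot x)\,dt=[\psi\dot x]_{\pa I}-2\sum_{t\in\Rt\cap I}\psi(t)\,\dot x(t+),
\end{equation}
where $\ddot x=a$ off $\Ct$ and $\ddot x=0$ almost everywhere on $\Ct$.
\end{lemma}

\begin{proof}
The function $\sigma\dot x$ is continuous, vanishes on $\Gt$, and is locally Lipschitz off $\Gt$ with constant $\sup|a|$. Hence it is Lipschitz, and its derivative vanishes almost everywhere on $\Gt$. On a component $(s,s')$ of $I\setminus\Ct$ with both ends in $\Ct$, Rolle's theorem gives $|\dot x|\le(s'-s)\sup|a|$. This proves the summability. Integrating over each component of $I\setminus\Ct$ and adding gives \eqref{eq:parts}.
\end{proof}

\subsection{Tangent spaces}
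For a physical path and $t\in\Rt$, put
\begin{equation}\label{eq:kappa}
\kappa(t)=\frac{2a(t)}{\dot x(t+)} .
\end{equation}
This does not depend on the orientation of $x$. For a billiard ($V=0$), it is negative exactly when $Y$ is focusing in the tangential direction of motion.

\begin{definition}
Let $\HH$ be the Hilbert space of vector fields $Z$ along $\alpha$ such that
\begin{enumerate}
\item $Z\in H^1$ on chart intervals disjoint from $\Ct$;
\item $(\sigma Z_1,Z_\top)\in H^1$ on Fermi chart intervals, and $Z_1=0$ on $\Gt$;
\item $\displaystyle\|Z\|^2:=\int_0^T\big(|D_tZ|^2+|Z|^2\big)\,dt+\sum_{t\in\Rt}|\kappa(t)|\,Z_1(t)^2<\infty$.
\end{enumerate}
Let $\DD\subset\HH$ consist of the fields for which the functions in (1) and (2) are Lipschitz and $Z_1=0$ near $\Gt$.
\end{definition}

Condition (2) does not depend on the choice of $\sigma$. At a reflection time it says that $Z_\top$ is continuous and $Z_1(t+)=-Z_1(t-)$; a product $W_1Z_1$ has the same value on both sides. The function $|Z|$ lies in $H^1(0,T)$, and $\HH$ embeds compactly in $L^2$. The possible values of $Z(t)$ (of $Z(t-)$ if $t\in\Rt$) form the space
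\[
\EE_t=T_{\alpha(t)}Y\quad(t\in\Gt),\qquad \EE_t=T_{\alpha(t)}M\quad(t\notin\Gt).
\]

A \emph{boundary condition} is a submanifold $B\subset M\times M$ through $(\alpha(0),\alpha(T))$ whose first projection lies in $Y$ if $0\in\Gt$, and whose second projection lies in $Y$ if $T\in\Gt$. Write $TB$ for its tangent space at that point, and set
\[
\pa Z=(Z(0),Z(T)),\qquad \HH_B=\{Z\in\HH:\pa Z\in TB\}.
\]

\begin{lemma}\label{lem:tangent}
Let $\alpha$ be physical.
\begin{enumerate}
\item Every variation field lies in $\HH$.
\item A field in $\HH$ that vanishes outside $(s,s')$ is a limit of fields in $\DD$ with compact support in $(s,s')$. Moreover $\DD$ is dense in $\HH$, and $\DD\cap\HH_B$ is dense in $\HH_B$.
\item Every $Z\in\DD$ is the field of a variation which, near $\Ct$, stays on the same side of $Y$ as $\alpha$. If $\pa Z\in TB$, the endpoints of the variation can be kept in $B$.
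\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $X_1=0$ on $\Ct$, the function $\sigma X_1$ is Lipschitz, and so are $\sigma\dot x$ and $\dot y$. Also $\sum|\kappa|Z_1^2=2\sum|a\dot x|\theta^2<\infty$ by Lemma~\ref{lem:structure}.

(2) By a partition of unity we may work in one chart interval. Replace each unfolded component $u$ by $\sgn(u)(|u|-\delta)_+$. This has compact support in $\{u\ne0\}$, and by dominated convergence the new field tends to the old one in $\HH$ as $\delta\to0$. The support of the normal component now contains only finitely many reflection times, so we can mollify. For the remaining assertions, first subtract an element of $\DD$ with the same values at $0$ and $T$.

(3) We have $Z_1(t+)\neq0$ at only finitely many $t\in\Rt$. Choose a smooth $\theta$, supported very near these times, with $\theta(t)=-Z_1(t+)/\dot x(t+)$ at each of them. Then $X=Z+\theta\dot\alpha$ is Lipschitz, and $|X_1|\le C|x(\alpha(t))|$ near $\Ct$. Let $\exp$ be the exponential map of an auxiliary metric equal to $dx^2+h(0,y)$ near $Y$, and put $\beta=\exp_\alpha(\ep X)$ and $\phi=t+\ep\theta$. Near $\Ct$ we have $x(\beta)=x(\alpha)+\ep X_1$, which has the sign of $x(\alpha)$ for small $\ep$. If $\pa Z\in TB$, a correction of size $O(\ep^2)$, cut off near $t=0$ and $t=T$, puts the endpoints in $B$. At a glancing endpoint this correction involves only $y$.
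\end{proof}

\section{The action and its first variation}\label{sec:first}

In a chart we write $v=\dot\alpha$, $p=L_v$ and $f=L_q$, where $q$ denotes the position coordinates. Changing variables in the action gives
\begin{equation}\label{eq:action}
J[\alpha_\ep]=\int_0^TL\big(\beta,\dot\beta/\dot\phi\big)\,\dot\phi\,dt .
\end{equation}
A chart interval $I$ contributes to its derivative at $\ep=0$ the amount
\[
\delta J_I(X,\theta)=\int_I\big(p\cdot\dot X+f\cdot X-E\dot\theta\big)\,dt .
\]

\begin{lemma}\label{lem:first}
A path is critical for all variations with fixed endpoints if and only if it is physical. In that case, for Lipschitz $X,\theta$ with $X_1=0$ on $\Ct$,
\begin{equation}\label{eq:first}
\delta J_I(X,\theta)=[p\cdot X-E\theta]_{\pa I}.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha$ is physical, integrate the tangential terms by parts using Definition~\ref{def:phys}(2), and the normal terms using \eqref{eq:parts} with $\psi=X_1$. This gives \eqref{eq:first}, and summing over a partition shows that $\alpha$ is critical. Conversely, variations supported off $\Ct$, variations of $y$ alone, and variations of $\phi$ alone give the weak forms of conditions (1), (2) and (3) of Definition~\ref{def:phys}. The stated regularity follows since $g$ and $h$ are invertible.
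\end{proof}

By \eqref{eq:first}, a physical path is critical for a boundary condition $B$ exactly when the vector
\[
\nu_\alpha=(-\dot\alpha(0),\dot\alpha(T))
\]
is normal to $B$.

\section{The Hessian of the action at a physical path}\label{sec:second}

From now on $\alpha$ is physical.

\subsection{Second variations}
In a chart, let $\Gamma$ denote the Christoffel symbols, viewed as a vector-valued bilinear form, and let
\[
P_W=L_{vv}\dot W+L_{vq}W,\qquad F_W=L_{qv}\dot W+L_{qq}W
\]
be the linearizations of $p$ and $f$. Partition $[0,T]$ into chart intervals $I_k$, and for $W,Z\in\HH$ define
\begin{equation}\label{eq:hess}
\begin{aligned}
J''(W,Z)={}&\sum_k\Big(\int_{I_k}\big(P_W\cdot\dot Z+F_W\cdot Z\big)\,dt-\big[\ang{\dot\alpha,\Gamma(W,Z)}\big]_{\pa I_k}\Big)\\
&+\sum_{t\in\Rt}\kappa(t)\,W_1(t)Z_1(t).
\end{aligned}
\end{equation}
The possible jump of $V_{xx}$ is harmless, because $W_1Z_1=0$ at almost every time at which $\alpha\in Y$. Thus $J''$ is a bounded symmetric form on $\HH$. We record two identities that follow from $\nabla g=0$:
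\begin{equation}\label{eq:christ}
f\cdot Z=\ang{\dot\alpha,\Gamma(\dot\alpha,Z)}-dV(Z),\qquad
P_W\cdot Z=\ang{D_tW,Z}+\ang{\dot\alpha,\Gamma(W,Z)} .
\end{equation}

\begin{theorem}\label{thm:second}
For every variation of $\alpha$ with variation field $Z$,
\begin{equation}\label{eq:second}
\frac{d^2}{d\ep^2}\Big|_{\ep=0}J[\alpha_\ep]=J''(Z,Z)+\big[\ang{\dot\alpha,D_\ep\pa_\ep\beta}\big]_0^T .
\end{equation}
The form $J''$ does not depend on the partition or the charts.
\end{theorem}

\begin{proof}
We may differentiate \eqref{eq:action} twice under the integral sign. Indeed, $\pa_\ep V(\beta)$ is uniformly Lipschitz in $\ep$, and it is differentiable at $\ep=0$ whenever $\alpha(t)\notin Y$ or $t\in\Ct$, hence for almost every $t$.

Fix a chart interval $I$. Let $A=\pa_\ep^2\beta|_{\ep=0}$ in the chart, $\eta=\pa_\ep^2\phi|_{\ep=0}$ and $U=\dot X-\dot\theta v$, and let $\mathsf L$ be the Hessian quadratic form of $L$ in $(q,v)$. The contribution of $I$ to the second derivative is
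\[
\int_I\big(\mathsf L(X,U)+2\dot\theta\,f\cdot X\big)\,dt+\delta J_I(A,\eta).
\]
Since $A_1=0$ on $\Ct$, the last term equals $[p\cdot A-E\eta]_{\pa I}$.

Almost everywhere $(Z,\dot Z)=(X,U)-\theta(v,\dot v)$, so by the chain rule
\[
\mathsf L(X,U)-\mathsf L(Z,\dot Z)=2\theta(\dot f\cdot X+\dot p\cdot U)-\theta^2(\dot f\cdot v+\dot p\cdot\dot v).
\]
Here $\dot p$ may be replaced by $f$. The two agree off $\Ct$; almost everywhere on $\Ct$ their tangential parts agree, and $U$ and $\dot v$ are tangential. Hence, almost everywhere,
\[
\mathsf L(X,U)+2\dot\theta\,f\cdot X=\mathsf L(Z,\dot Z)+\frac{d}{dt}\big(2\theta f\cdot X-\theta^2f\cdot v\big).
\]
The covector $f$ is Lipschitz, and in a Fermi chart its normal component is $a$. By \eqref{eq:parts} with $\psi=\theta^2a$, the last derivative integrates to its boundary values plus
\[
2\sum_{\Rt\cap I}\theta^2a\,\dot x(t+)=\sum_{\Rt\cap I}\kappa Z_1^2 .
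\]
Finally, by \eqref{eq:christ}, the total boundary expression $p\cdot A-E\eta+2\theta f\cdot X-\theta^2f\cdot v$ equals
\[
-\ang{\dot\alpha,\Gamma(Z,Z)}+\Big(\ang{\dot\alpha,D_\ep\pa_\ep\beta}-E\eta-2\theta\,dV(X)+\theta^2dV(\dot\alpha)\Big).
\]
The terms in parentheses are independent of the chart, so they telescope. As $\theta=\eta=0$ at $t=0,T$, we obtain \eqref{eq:second}. By Lemma~\ref{lem:tangent}, this shows that $J''$ is intrinsic on $\DD$, and hence on $\HH$.
\end{proof}

Suppose that $\nu_\alpha$ is normal to a boundary condition $B$ with second fundamental form $\mathrm{II}_B$, and let $\mathsf b=\ang{\mathrm{II}_B,\nu_\alpha}$. By \eqref{eq:second}, the second variation with endpoints in $B$ is
\[
J''_B(W,Z)=J''(W,Z)+\mathsf b(\pa W,\pa Z),\qquad W,Z\in\HH_B .
\]
By Lemma~\ref{lem:tangent}, the index of $J''_B$ on $\HH_B$ is the supremum of the dimensions of spaces of actual variation fields on which the second variation is negative definite. When $\Gt=\emptyset$, the piecewise smooth fields used in \cite{WYZ} are dense, so our index agrees with theirs.

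\subsection{Jacobi fields and conjugate points}

\begin{definition}\label{def:jacobi}
A field $W\in\HH$ is a \emph{Jacobi field on $[s,s']$} if, in every chart and for times in $(s,s')$:
\begin{enumerate}
\item off $\Ct$, $P_W$ is locally absolutely continuous and $\dot P_W=F_W$ (this is the usual Jacobi equation);
\item the tangential part of $P_W$ is absolutely continuous across $\Ct$, and the tangential part of $\dot P_W=F_W$ holds there too;
\item $\dot W_1(t+)+\dot W_1(t-)=\kappa(t)W_1(t+)$ for $t\in\Rt$.
\end{enumerate}
We identify Jacobi fields that agree on $[s,s']$.
\end{definition}

No condition is placed on $\dot W_1$ at glancing times; there we have the constraint $W_1=0$ instead. By (2) and this constraint, $W_\top$ is differentiable at each glancing time. We may therefore define $W'(t)\in\EE_t$ to be $D_tW(t)$ if $t\notin\Gt$, and the tangential part of $D_tW(t)$ if $t\in\Gt$. At $s$ and $s'$ these are one-sided derivatives.

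Let $J''_{[s,s']}$ be given by \eqref{eq:hess}, with a partition of $[s,s']$ and the reflection times in $(s,s')$. We use it only when each of $s,s'$ either lies outside $\Rt$ or is a zero of one of the two arguments. It is then additive over adjacent intervals.

\begin{proposition}\label{prop:green}
A field $W\in\HH$ is a Jacobi field on $[s,s']$ if and only if $J''(W,Z)=0$ for all $Z\in\HH$ vanishing outside $(s,s')$. In that case
\begin{equation}\label{eq:green}
J''_{[s,s']}(W,Z)=\ang{W'(s'),Z(s'-)}-\ang{W'(s),Z(s+)},\qquad Z\in\HH .
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be a Jacobi field. By density it suffices to prove \eqref{eq:green} for $Z\in\DD$. Integrate by parts on each chart interval. The tangential terms produce only endpoint values, by condition (2). The normal terms are supported away from $\Gt$, and in a Fermi chart the normal part of $P_W$ is $\dot W_1$. At each of the finitely many reflection times involved they produce $-(\dot W_1(t+)+\dot W_1(t-))Z_1(t+)$, which cancels $\kappa W_1Z_1$ by condition (3). By \eqref{eq:christ} what remains is $[\ang{W',Z}]_{\pa I_k}$, and these terms telescope.

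Conversely, test $W$ against fields of $\DD$ supported inside one chart interval. Fields supported off $\Ct$ give condition (1), tangential fields give (2), and normal fields supported near one reflection time then give (3).
\end{proof}

For $0\le\tau\le T$ let
\[
\HH_\tau=\{Z\in\HH:\ Z(0)=0,\ Z=0\text{ on }[\tau,T]\},
\]
so that $\HH_T$ is the tangent space for fixed endpoints. By Proposition~\ref{prop:green}, the null space $\NN_\tau$ of $J''$ on $\HH_\tau$ consists of the Jacobi fields on $[0,\tau]$ that vanish at both ends, extended by zero. In particular, when $\Gt=\emptyset$ our Jacobi fields are those of \cite{WYZ}, which are characterized by the same orthogonality.

\begin{definition}\label{def:mult}
The \emph{multiplicity} $m(\tau)$ of $\tau\in(0,T]$ is the rank of the map
\[
\NN_\tau\to\EE_\tau,\qquad W\mapsto W'(\tau).
\]
The time $\tau$ is \emph{conjugate} if $m(\tau)>0$.
\end{definition}

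If there are no glancing times in $[0,\tau]$, a Jacobi field is determined by its Cauchy data at $\tau$, and $m(\tau)=\dim\NN_\tau$ as usual. In general the distinction matters.

\begin{example}\label{ex:graze}
Let $M=[0,\infty)$, $V=\frac12(x-1)^2$ and $\alpha(t)=1-\cos t$. The glancing times are the multiples of $2\pi$, and $J''(Z,Z)=\int(\dot Z^2-Z^2)\,dt$ on fields vanishing at these times. The field equal to $\sin t$ on $[0,2\pi]$ and to zero afterwards lies in $\NN_\tau$ for every $\tau\ge2\pi$. However, $m(\tau)=1$ at the odd multiples of $\pi$ and $m(\tau)=0$ elsewhere.
\end{example}

\subsection{Tame paths}
Suppose $\Gt\ne\emptyset$. For $t\in\Rt$, let $d_-(t)$ and $d_+(t)$ be the distances to the nearest earlier and later glancing times, with value $\infty$ if there is none. For each component $I$ of $[0,T]\setminus\Gt$ put
\[
\Sigma_I=\sum_{t\in\Rt\cap I}\frac{\kappa^-(t)}{d_-(t)^{-1}+d_+(t)^{-1}},\qquad\text{where }\kappa^-=\max(-\kappa,0).
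\]

\begin{definition}\label{def:tame}
A physical path is \emph{tame} if $\Rt$ is finite, or if every $\Sigma_I$ is finite and there is a $\vartheta<1$ such that $\Sigma_I\le\vartheta$ for all but finitely many $I$.
\end{definition}

For instance, a path is tame if $\kappa\ge0$ at all but finitely many reflections. The sums $\Sigma_I$ are of the kind that occur in Lyapunov's inequality for disconjugacy.

\begin{lemma}\label{lem:garding}
If $\alpha$ is tame, there are $c,C>0$ such that
\begin{equation}\label{eq:garding}
J''(Z,Z)\ge c\|Z\|^2-C\|Z\|_{L^2}^2,\qquad Z\in\HH .
\end{equation}
The same holds for $J''_B$ on $\HH_B$.
\end{lemma}

\begin{proof}
Write $e(Z)$ for any quantity bounded by a constant times $\|Z\|_{L^\infty}\|Z\|$. Since $L_{vv}=g$, formula \eqref{eq:hess} gives
\[
J''(Z,Z)=\int_0^T|D_tZ|^2dt+\sum_\Rt\kappa Z_1^2+e(Z).
\]
Let $0\le\chi\le1$ be a smooth cutoff, supported in the Fermi collar and equal to $1$ near $Y$, and put $u=\chi(\alpha)|Z_1|$. Then $u\in H^1(0,T)$ vanishes on $\Gt$, and $|\dot u|\le|D_tZ|+C|Z|$. For $t\in\Rt\cap I$, the Cauchy--Schwarz inequality on each side of $t$ gives
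\begin{equation}\label{eq:lyap}
u(t)^2\big(d_-(t)^{-1}+d_+(t)^{-1}\big)\le\int_I\dot u^2\,dt .
\end{equation}
By tameness, after discarding finitely many reflection times we have $\Sigma_I\le\vartheta$ for every $I$, for some $\vartheta\in(0,1)$. The discarded times contribute $e(Z)$, so
\[
\sum_\Rt\kappa^-Z_1^2\le\vartheta\int_0^T|D_tZ|^2dt+e(Z).
\]
Choose $c_1\in(0,1]$ with $(1+c_1)\vartheta<1$. Since $\kappa\ge c_1|\kappa|-(1+c_1)\kappa^-$, we obtain $J''(Z,Z)\ge c_2\|Z\|^2+e(Z)$ with $c_2>0$. Now $\|Z\|_{L^\infty}^2\le C\|Z\|_{L^2}\|Z\|$ gives \eqref{eq:garding}. The term $\mathsf b(\pa Z,\pa Z)$ is also $e(Z)$.
\end{proof}

\section{The index theorem}\label{sec:index}

Call a bounded symmetric or Hermitian form on a Hilbert space a \emph{Legendre form} if it is the sum of a coercive form and a compact one. Such a form is weakly lower semicontinuous. On every closed subspace it is represented by a Fredholm operator and has finite index and nullity. By Lemma~\ref{lem:garding}, the forms $J''$ and $J''_B$ of a tame path are Legendre forms. The following splitting lemma is classical (cf.\ \cite{He,BTZ}).

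\begin{lemma}\label{lem:split}
Let $Q$ be a Legendre form on $H$ with null space $N$. Let $H'\subset H$ be a closed subspace, $N'$ the null space of $Q|_{H'}$, and $H''=\{W\in H:Q(W,H')=0\}$. Then
\[
\ind Q=\ind Q|_{H'}+\ind Q|_{H''}+\dim N'/(N'\cap N).
\]
\end{lemma}

\begin{proof}
Write $H'=H_1\oplus N'$ with $H_1$ closed. On $H_1$ the form is nondegenerate, hence invertible, so there is a $Q$-orthogonal splitting $H=H_1\oplus H_2$. We have $\ind Q|_{H_1}=\ind Q|_{H'}$, and $H''$ consists of the elements of $H_2$ that are $Q$-orthogonal to $N'$.

Let $A$ be a complement of $N'\cap N$ in $N'$, and let $r=\dim A$. No nonzero element of $A$ is $Q$-orthogonal to all of $H_2$, so some $A^*\subset H_2$ is dual to $A$ under $Q$. Since $Q$ vanishes on $A$, it is nondegenerate on $A\oplus A^*$, with index $r$. If $H_3$ is the $Q$-orthogonal complement of $A\oplus A^*$ in $H_2$, then $H''=A\oplus H_3$. Therefore $\ind Q|_{H_2}=r+\ind Q|_{H_3}=r+\ind Q|_{H''}$.
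\end{proof}

\subsection{Fixed endpoints}

\begin{theorem}[Index theorem with fixed endpoints]\label{thm:fixed}
If $\alpha$ is a tame physical path, then it has finitely many conjugate times, and
\[
\ind(J''|_{\HH_T})=\sum_{0<\tau<T}m(\tau).
\]
For an arbitrary physical path, the left side is at least the right side.
\end{theorem}

\begin{proof}
Let $i(\tau)$ and $\nu(\tau)$ be the index and nullity of $J''$ on $\HH_\tau$. The function $i$ is nondecreasing, and it is left continuous by Lemma~\ref{lem:tangent}(2). For $0<\tau<s\le T$, formula \eqref{eq:green} gives
\begin{equation}\label{eq:pair}
J''(W,Z)=\ang{W'(\tau),Z(\tau-)},\qquad W\in\NN_\tau,\ Z\in\HH_s,
\end{equation}
and $Z(\tau-)$ ranges over all of $\EE_\tau$.

We first show, without assuming tameness, that
\begin{equation}\label{eq:lower}
i(s)\ge i(\tau)+m(\tau).
\end{equation}
Let $K\subset\HH_\tau$ be a finite-dimensional subspace on which $J''$ is negative definite. Let $A\subset\NN_\tau$ be a subspace of dimension $m(\tau)$ on which $W\mapsto W'(\tau)$ is injective. By \eqref{eq:pair}, some $A^*\subset\HH_s$ is dual to $A$ under $J''$. Subtracting projections onto $K$, we may take $A^*$ to be $J''$-orthogonal to $K$, as $A$ already is. The form has index $m(\tau)$ on $A\oplus A^*$, and \eqref{eq:lower} follows. Applying it to successive conjugate times proves the last assertion of the theorem.

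Now let $\alpha$ be tame and $0\le\tau<T$. We claim that for $s>\tau$ close to $\tau$,
\begin{equation}\label{eq:usc}
i(s)+\nu(s)\le i(\tau)+\nu(\tau).
\end{equation}
Let $K\subset\HH_\tau$ now be the nonpositive spectral subspace of $J''|_{\HH_\tau}$. It has dimension $i(\tau)+\nu(\tau)$, and $J''$ is positive definite on $\HH_\tau\cap K^\perp$. It suffices to show that $J''$ is positive definite on $\HH_s\cap K^\perp$. If this fails, there are $s_k\downarrow\tau$ and unit vectors $Z_k\in\HH_{s_k}\cap K^\perp$ with $J''(Z_k,Z_k)\le0$. A subsequence converges weakly in $\HH$, and strongly in $L^2$, to some $Z\in\HH_\tau\cap K^\perp$. By \eqref{eq:garding} we have $Z\ne0$, and by lower semicontinuity $J''(Z,Z)\le0$. This contradiction proves \eqref{eq:usc}.

Taking $\tau=0$ shows that $i(s)=0$ for small $s$. For $\tau>0$, the kernel of $W\mapsto W'(\tau)$ in $\NN_\tau$ lies in $\NN_s$ by \eqref{eq:pair}, so $\nu(s)\ge\nu(\tau)-m(\tau)$. Together with \eqref{eq:lower} and \eqref{eq:usc}, this gives $i(s)=i(\tau)+m(\tau)$ for $s>\tau$ close to $\tau$. Thus $i$ is a bounded left-continuous step function that starts at $0$ and jumps by $m(\tau)$ at $\tau$.
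\end{proof}

\subsection{Composition of paths}
Fix $T_0\in(0,T)\setminus\Rt$, and let $\alpha_0$ and $\alpha_1$ be the restrictions of $\alpha$ to $[0,T_0]$ and $[T_0,T]$. Let $\JJ_{T_0}$ be the space of $W\in\HH_T$ that are Jacobi fields on both intervals. On it define
\[
\conc_{T_0}(W,\tilde W)=\ang{W'(T_0-)-W'(T_0+),\tilde W(T_0)} .
\]
Let $r_{T_0}$ be the rank of $W\mapsto W'(T_0-)-W'(T_0+)$ on $\{W\in\JJ_{T_0}:W(T_0)=0\}$. We write $\ind(\cdot)$ for the index of a path with fixed endpoints.

\begin{theorem}[Addition formula]\label{thm:addition}
If $\alpha$ is tame, then
\[
\ind(\alpha)=\ind(\alpha_0)+\ind(\alpha_1)+\ind\conc_{T_0}+r_{T_0}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:split} with $H=\HH_T$ and $H'=\{Z:Z(T_0)=0\}$. The space $H'$ is the $J''$-orthogonal sum of the fixed-endpoint spaces of $\alpha_0$ and $\alpha_1$. By Proposition~\ref{prop:green}, $H''=\JJ_{T_0}$, and $J''(W,Z)=\ang{W'(T_0-)-W'(T_0+),Z(T_0)}$ for $W\in H''$ and $Z\in H$. This identifies the last two terms.
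\end{proof}

\subsection{General boundary conditions and periodic paths}
Let $B$ be a boundary condition to which $\nu_\alpha$ is normal. Let $\JJ_B$ be the space of Jacobi fields $W$ on $[0,T]$ with $\pa W\in TB$, and put $\pa'W=(-W'(0),W'(T))$. The \emph{concavity form} on $\JJ_B$ is
\[
\conc_B(W,\tilde W)=\ang{\pa'W,\pa\tilde W}+\mathsf b(\pa W,\pa\tilde W).
\]
Let $r_B$ be the rank of the map that sends $W\in\NN_T$ to the orthogonal projection of $\pa'W$ onto $TB$.

\begin{theorem}[Index theorem for general boundary conditions]\label{thm:general}
If $\alpha$ is tame, then
\[
\ind(J''_B|_{\HH_B})=\sum_{0<\tau<T}m(\tau)+\ind\conc_B+r_B,
\]
and $\ind\conc_B+r_B\le\dim B$. The null space of $J''_B$ consists of the $W\in\JJ_B$ such that $\ang{\pa'W,\xi}+\mathsf b(\pa W,\xi)=0$ for all $\xi\in TB$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:split} with $H=\HH_B$ and $H'=\HH_T$. By Proposition~\ref{prop:green}, $H''=\JJ_B$ and
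\[
J''_B(W,Z)=\ang{\pa'W,\pa Z}+\mathsf b(\pa W,\pa Z),\qquad W\in\JJ_B,\ Z\in\HH_B .
\]
This identifies $J''_B|_{H''}$ with $\conc_B$ and determines the null space $N$. It also shows that $\NN_T\cap N$ is the kernel of the map defining $r_B$. The index on $H'$ is given by Theorem~\ref{thm:fixed}. The inequality holds because $H'$ has codimension $\dim B$ in $H$.
\end{proof}

A physical path is \emph{periodic} if $\alpha(0)=\alpha(T)$, $\dot\alpha(0)=\dot\alpha(T)$, and $\Ct$ contains both or neither of $0$ and $T$. We then take for $B$ the diagonal of $M$, or the diagonal of $Y$ if $0\in\Gt$. In either case $\mathsf b=0$, and we write $\HH_\per$ for $\HH_B$.

\begin{corollary}[Index theorem for periodic paths]\label{cor:periodic}
For every tame periodic physical path,
\[
\ind(J''|_{\HH_\per})=\sum_{0<\tau<T}m(\tau)+\ind\conc_\per+r_\per .
\]
Here $\conc_\per(W,W)=\ang{W'(T)-W'(0),W(0)}$ on Jacobi fields with $W(0)=W(T)$, and $r_\per$ is the rank of $W\mapsto W'(T)-W'(0)$ on Jacobi fields with $W(0)=W(T)=0$.
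\end{corollary}

Suppose that $\Gt=\emptyset$ and $\NN_T=0$. Then $r_\per=0$, and by \cite[\S5]{WYZ} the form $\conc_\per$ is the Hessian of $x\mapsto S(x,x)$, where $S$ is the two-point action. So we recover the periodic theorem of \cite{WYZ}. Theorem~\ref{thm:addition} contains their addition formula in the same way.

\begin{example}\label{ex:osc}
Let $M=\{x\ge0\}\subset\RR^2$, $V=\frac12(x^2+y^2)$, $\alpha(t)=(|\cos t|,0)$ and $T=\pi$. There is one reflection, with $\kappa=0$, and the unfolded Jacobi equation is $\ddot u=-u$. The linearized Poincar\'e map is $-\mathrm{Id}$, so the orbit is nondegenerate in its energy surface, yet every base point is self-conjugate. There are no conjugate times in $(0,\pi)$, and $\conc_\per=0$. The field $\sin t\,\pa_y$ gives $r_\per=1$, so the index is $1$.
\end{example}

For $\omega\in\mathbb C$ with $|\omega|=1$, define the Hermitian form $\conc_\omega(W,W)=\ang{\bar\omega W'(T)-W'(0),W(0)}$ on complex Jacobi fields with $W(T)=\omega W(0)$. Let $r_\omega$ be the rank of $W\mapsto W'(T)-\omega W'(0)$ on $\NN_T\otimes\mathbb C$.

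\begin{corollary}[Iteration formula]\label{cor:bott}
The periodic index of the $k$-th iterate of a tame periodic physical path is
\[
k\sum_{0<\tau<T}m(\tau)+\sum_{\omega^k=1}\big(\ind\conc_\omega+r_\omega\big).
\]
\end{corollary}

\begin{proof}
Translation by $T$ acts on complex $kT$-periodic fields and preserves $J''$, so its eigenspaces are $J''$-orthogonal. On the $\omega$-eigenspace the form is $k$ times the form $J''$ on $\{Z\in\HH\otimes\mathbb C:Z(T)=\omega Z(0)\}$. The index of the latter is computed as in Theorem~\ref{thm:general}.
\end{proof}

\section{Failure of the index theorem without tameness}\label{sec:counter}

In the following example the index comes from an accumulation point of reflections, and no Jacobi field detects it. It is convenient to use the time interval $[-1,1]$.

\begin{theorem}\label{thm:counter}
There are a smooth potential on the Euclidean half-space $M=\{x\ge0\}\subset\RR^3$ and a physical path $\alpha:[-1,1]\to M$ with the following properties.
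\begin{enumerate}
\item The path satisfies $\ddot\alpha=-\nabla V$ except at its reflection times, and $\Sigma_I<1$ for every $I$.
\item Its index with fixed endpoints is $1$.
\item For no $\tau\in(-1,1]$ is there a nonzero Jacobi field on $[-1,\tau]$ vanishing at both ends.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} For $j\ge1$ let $\rho_j=4^{-j-2}$, $c_j=2\rho_j$ and $I_j=(\rho_j,3\rho_j)$. These intervals have disjoint closures, and $\sum\rho_j=1/48$. On $I_j$ we use the variable $r=(t-c_j)/\rho_j\in(-1,1)$.

Fix a nonzero smooth function $0\le\psi\le1$ supported in $[\frac14,\frac12]$. Let $b=e^{-1/\rho_j}\psi(r)$ on $I_j$ and $b=0$ elsewhere. Then $b$ is smooth. Put
\[
b_j=\int_{I_j}b\,dt\in(0,\rho_j],\qquad \eta_j=\rho_jb_j^2 .
\]
Fix a smooth function $\chi$ that equals $1$ near $0$, is positive on $(-1,1)$, and vanishes outside that interval. Let
\[
\xi(t)=\lambda_j\chi(r)\Big(|r|-\tfrac12(1-\eta_j)r^2\Big)\ \text{ on }I_j,\qquad \xi=0\ \text{ elsewhere}.
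\]
On both sides of $c_j$ the function $a=\ddot\xi$ is locally equal to the constant $-\lambda_j(1-\eta_j)/\rho_j^2$, and we give it this value at $c_j$. Both $a'$ and $b$ vanish near the corners $c_j$ of $\xi$. We may therefore choose $\lambda_j>0$ decreasing so quickly that $a$, $\xi a'$ and $b\xi$ are smooth on $\RR$, and
\[
|\dot\xi|\le1,\qquad \int_{I_j}|a'|\,dt\le\rho_jb_j .
\]
In coordinates $(x,y,s)$ define
\[
V=-x\,a(s)+\int_0^s\xi a'\,dt+y\,b(s)\big(x-\xi(s)\big),\qquad \alpha(t)=(\xi(t),0,t).
\]
The potential is smooth, and $-\nabla V=(a,0,0)$ along $\alpha$. The energy is Lipschitz with derivative zero almost everywhere. So $\alpha$ is physical, with $\Rt=\{c_j\}$ and $\Gt=[-1,1]\setminus\bigcup I_j$. Since $\dot\xi(c_j+)=\lambda_j/\rho_j$,
\[
\kappa(c_j)=-\frac{2(1-\eta_j)}{\rho_j},\qquad \Sigma_{I_j}=1-\eta_j .
\]
This proves (1).

\emph{The index.} For $Z=(z,w,\zeta)$, formula \eqref{eq:hess} reads
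\begin{equation}\label{eq:exform}
\begin{aligned}
J''(Z,Z)={}&\sum_jq_j(z,z)+\int_{-1}^1(\dot w^2+\dot\zeta^2)\,dt\\
&+\sum_j\int_{I_j}\big(-2bzw+2a'z\zeta+2b\dot\xi w\zeta-\dot\xi a'\zeta^2\big)\,dt,
\end{aligned}
\end{equation}
where $q_j(z,z)=\int_{I_j}\dot z^2dt+\kappa(c_j)z(c_j)^2$. Let $z_j=\sup_{I_j}|z|$. As $z$ vanishes at the ends of $I_j$, we have $z_j^2\le\frac12\rho_j\int_{I_j}\dot z^2dt$, as in \eqref{eq:lyap}. Hence
\[
q_j(z,z)\ge\eta_j\int_{I_j}\dot z^2\,dt\ge2b_j^2z_j^2 .
\]
Suppose that $Z(\pm1)=0$ and $w(0)=0$, and write $\|\cdot\|_2$ for the norm in $L^2(-1,1)$. Then $|w|\le\|\dot w\|_2$ and $|\zeta|\le\|\dot\zeta\|_2$ everywhere, and $w^2\le3\rho_j\|\dot w\|_2^2$ on $I_j$. The four terms integrated over $I_j$ in \eqref{eq:exform} are therefore bounded in absolute value by
\[
b_j^2z_j^2+3\rho_j\|\dot w\|_2^2,\quad \tfrac12b_j^2z_j^2+\rho_j\|\dot\zeta\|_2^2,\quad \rho_j\big(\|\dot w\|_2^2+\|\dot\zeta\|_2^2\big),\quad \rho_j\|\dot\zeta\|_2^2,
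\]
respectively. Summing gives
\begin{equation}\label{eq:expos}
J''(Z,Z)\ge\tfrac14\sum_jq_j(z,z)+\tfrac{11}{12}\big(\|\dot w\|_2^2+\|\dot\zeta\|_2^2\big)\qquad\text{when }w(0)=0 .
\end{equation}
So $J''$ is positive definite on a hyperplane, and the index is at most $1$.

Let $\psi_j=\sgn(r)(1-|r|)$ on $I_j$ and $\psi_j=0$ elsewhere. This is an admissible normal component, and direct computation gives
\begin{equation}\label{eq:tent}
q_j(z,\psi_j)=2b_j^2\,z(c_j+),\qquad \int_{I_j}b\psi_j\,dt\ge\tfrac12b_j .
\end{equation}
Take $\zeta=0$, a Lipschitz function $w$ equal to $1$ on $[0,\frac12]$ and vanishing at $\pm1$, and $z=\sum_{j\le k}\psi_j/(4b_j)$. By \eqref{eq:tent}, each $j\le k$ contributes at most $\frac18-\frac14$ to \eqref{eq:exform}. Thus $J''(Z,Z)\le\|\dot w\|_2^2-k/8$, which is negative for large $k$. This proves (2).

\emph{Jacobi fields.} Let $W=(z,w,\zeta)$ be a Jacobi field on $[-1,\tau]$ that vanishes at both ends, and extend it by zero. If $\tau\le0$, then $z=0$ and $w,\zeta$ are affine on $[-1,\tau]$, so $W=0$. If $\tau>0$, then $I_j\subset(-1,\tau)$ for large $j$. Testing against $\psi_j\pa_x$ and using \eqref{eq:tent} gives
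\[
\int_{I_j}b\psi_jw\,dt=2b_j^2\,z(c_j+)+\int_{I_j}a'\zeta\psi_j\,dt=O(b_j^2+\rho_jb_j).
\]
Divide by $\int b\psi_j\,dt\ge b_j/2$. We find that a weighted average of $w$ over $I_j$ tends to zero, so $w(0)=0$ by continuity. Since $J''(W,W)=0$ by \eqref{eq:green}, inequality \eqref{eq:expos} gives $W=0$. This proves (3).
\end{proof}

\begin{remark}
The failure is not caused by the requirement $\|W\|<\infty$. Suppose only that $W$ is a bounded solution of the equations of Definition~\ref{def:jacobi}, with $\sigma z$ continuous on each $\overline{I_j}$ and zero on $\Gt$. The proof that $w(0)=0$ is unchanged. The functions $w$ and $\zeta$ have bounded second derivatives on $(-1,\tau)$, and integration by parts on each $I_j$ shows that the right side of \eqref{eq:exform} converges and vanishes. So \eqref{eq:expos} again gives $W=0$.

On the other hand, replacing $1-\eta_j$ by any fixed $\vartheta\in(0,1)$ in the construction gives a tame path with infinitely many reflections, to which Theorem~\ref{thm:fixed} applies.
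\end{remark}

We close with a formula that requires no hypothesis. For small $\delta>0$ let $\Gt_\delta=\{t\in[0,T]:\dist(t,\Gt)\le\delta\}$, which $\alpha$ maps into the Fermi collar. Let $\HH^\delta$ consist of the $Z\in\HH$ with $Z_1=0$ on $\Gt_\delta$. Define $m_\delta(\tau)$ by Definitions~\ref{def:jacobi} and \ref{def:mult}, with $\HH,\Gt,\Rt,\Ct$ replaced by $\HH^\delta,\Gt_\delta,\Rt\setminus\Gt_\delta,\Ct\cup\Gt_\delta$. Thus the normal component of a Jacobi field is frozen near the glancing set.

\begin{proposition}\label{prop:reg}
For every physical path, the sum $\sum_{0<\tau<T}m_\delta(\tau)$ is finite and does not decrease as $\delta\downarrow0$, and
\[
\ind(J''|_{\HH_T})=\lim_{\delta\downarrow0}\sum_{0<\tau<T}m_\delta(\tau)\in\{0,1,\dots,\infty\}.
\]
\end{proposition}

\begin{proof}
The set $\Rt\setminus\Gt_\delta$ is finite, so \eqref{eq:garding} holds on $\HH^\delta$. Apart from \eqref{eq:garding}, the proofs of Lemma~\ref{lem:tangent}(2), Proposition~\ref{prop:green} and Theorem~\ref{thm:fixed} use only that $\Gt$ is a closed set on which normal components vanish and outside which reflection times are discrete. They therefore show that the sum is the index of $J''$ on $\HH^\delta\cap\HH_T$. These spaces increase as $\delta\downarrow0$, and their union contains $\DD\cap\HH_T$, which is dense in $\HH_T$.
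\end{proof}

\end{document}
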